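\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rr}{\mathbf R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\tH}{\tilde H}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title{Scattering below the Strauss exponent for the nonlinear
Schr\"odinger equation on Schwarzschild manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large radial solutions of the defocusing Schr\"odinger equation
with nonlinearity $|u|^{p-1}u$ outside a Schwarzschild black hole. For data
of finite energy and variance we prove existence of the wave operators, and
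asymptotic completeness in the energy norm, for all $p>3$. Both fail for
$p\le3$. For $p>(3+\sqrt{97})/4\approx3.21$ we show that all such solutions
decay at the linear rate and that the wave operators are homeomorphisms of
the weighted energy space. The last result also holds for the usual equation
on the line, where it was known for $p\ge(3+\sqrt{17})/2\approx3.56$. The main
tool is a virial inequality whose multiplier is obtained from the solution
by optimal transport.
\end{abstract}

\section{Introduction}

The exterior Schwarzschild manifold of mass $M>0$ is the region $r>2M$ with
the metric
\[
\Big(1-\frac{2M}{r}\Big)(dt^2-dr_*^2)-r^2d\omega^2,\qquad
r_*=r+2M\log(r-2M).
\]
Its wave equation reads $\partial_t^2u+Hu=0$, where
\[
H=-r^{-2}\partial_{r_*}r^2\partial_{r_*}
-r^{-2}\Big(1-\frac{2M}{r}\Big)\Delta_{S^2}.
\]
\L aba and Soffer \cite{LS} developed a scattering theory for the radial
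solutions of
\begin{equation}\label{nls}
i\partial_tu=Hu+\lambda|u|^{p-1}u,\qquad\lambda>0 .
\end{equation}
For $\psi=ru$ this is an equation on the line with a positive potential. The
coefficient of its nonlinearity decays at spatial infinity but not at the
horizon. Let
\[
\cX=\{\psi\in H^1(\rr):\ r_*\psi\in L^2(\rr)\}.
\]
The main theorem of \cite{LS} says that the wave operators exist when $p$
exceeds the Strauss exponent $p_S=(3+\sqrt{17})/2$, and that for $p>4$ every
solution with data in $\cX$ is asymptotic in $L^2$ to a linear solution. We
know of no later improvement of these ranges. The one-dimensional results of
Lafontaine \cite{La} and of Baker and Murphy \cite{BM} do not provide one, since
they require $p>5$ or a decaying coefficient.

The natural benchmark is the flat equation
\begin{equation}\label{flat}
i\partial_t\psi+\partial_x^2\psi=|\psi|^{p-1}\psi,\qquad x\in\rr,
\end{equation}
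for which $\cX$ is usually called $\Sigma$. Scattering fails for $p\le3$
\cite{Ba}. For $p>3$, solutions with data in $\Sigma$ scatter in $L^2$, by
Tsutsumi and Yajima \cite{TY}, and in $H^1$, by Burq, Georgiev, Tzvetkov and
Visciglia \cite{BGTV}; see \cite{SW} for weaker weights. These results give
neither the linear rate of decay nor a final state in $\Sigma$. Scattering in
$\Sigma$ for all data was proved by Tsutsumi \cite{T} for $p>p_S$ and by
Cazenave and Weissler \cite{CW} for $p=p_S$. Below $p_S$ it has, to our
knowledge, been available only for restricted classes of data, such as small
data, or under an assumed bound on the solution. We refer to \cite{BGTV} for a
discussion of this problem and to \cite{KMMV}, \cite{BFGV} for conditional
results.

Our results are stated in Theorems \ref{main} and \ref{line}. We prove that
the wave operators for \eqref{nls} exist on $\cX$, and that all solutions with
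data in $\cX$ scatter in $H^1$, if and only if $p>3$. We then go below the
Strauss exponent in the strong sense: if
\[
p>p_*=\frac{3+\sqrt{97}}4\approx3.21,
\]
then every solution with data in $\cX$ satisfies $\|\psi_t\|_\infty\le
Ct^{-1/2}$ and scatters in $\cX$, and the wave operators are homeomorphisms of
$\cX$. The same holds for \eqref{flat}. For $3<p\le p_*$ we do not know whether
the final state always lies in $\cX$. As in \cite{LS}, we consider only radial
solutions. Our wave operators act on $\cX$, whereas \cite{LS} admits final
states in $H^1\cap L^{1+1/p}$ when $p>p_S$.

The exponent $p_S$ comes from the classical bound
$\|(x+2it\partial_x)\psi_t\|_2^2\le Ct^{(5-p)/2}$, which is supercritical for
$p<p_S$. Our argument in effect replaces $(5-p)/2$ by $(5-p)/3$. After the
pseudoconformal transformation we describe the density by the position $Y(m)$
of the point which has mass $m$ to its left. The potential energy is convex in
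$Y$; this is McCann's displacement convexity \cite{Mc}. We use $Y-Z$ as a
virial multiplier, where $Z$ is obtained from $Y$ by one step of the minimizing
scheme of Jordan, Kinderlehrer and Otto \cite{JKO}. Multipliers linear in $m$
give the one-dimensional interaction Morawetz estimate \cite{CGT}, \cite{PV},
and the factor $1/3$ has the same origin as in the decay rates of \cite{ACR}
for damped motion in a convex potential. The difficulty is the dispersive term
of the virial identity, which has no sign for a general $Z$. We show that it has
the favourable sign for this particular $Z$ (Proposition \ref{pointwise}).

In Section \ref{prel} we introduce the pseudoconformal variables. Sections
\ref{dil}--\ref{conf} sharpen the dilation, local decay and pseudoconformal
estimates of \cite{LS} until they match the flat case. The new virial
inequality is proved in Section \ref{vir} and applied in Section \ref{imp}.
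Section \ref{scat} contains the scattering theory.

\section{Preliminaries}\label{prel}

Let $p>1$. Let $x$ be the translate of $r_*$ which vanishes at $r=8M/3$, and put
$\psi=\lambda^{1/(p-1)}ru/2M$. For radial $u$, equation \eqref{nls} becomes
\cite[Section 3]{LS}
\begin{equation}\label{eq}
i\partial_t\psi=\tH\psi+a|\psi|^{p-1}\psi,\qquad \tH=-\partial_x^2+V,
\end{equation}
where
\[
V(x)=\frac{2M}{r^3}\Big(1-\frac{2M}r\Big),\qquad
a(x)=\Big(\frac{2M}r\Big)^{p-1}.
\]
We write $\psi_t=\psi(t,\cdot)$, $\jap x=(1+x^2)^{1/2}$, and $\|\cdot\|$ for the
$L^2$ norm. By the standard theory \cite{C}, each $\psi_0\in\cX$ gives a unique
solution in $C(\rr;\cX)$, which conserves mass and energy and satisfies the
virial identities used below. Unless we say otherwise, the constants implicit in
$\lesssim$ and $\approx$ may depend on $M$, $p$ and the solution. The letter
$\eta$ denotes a positive exponent depending only on $M$ and $p$; it will be
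decreased finitely many times.

We have $V>0$, $xV'<0$ for $x\ne0$, and $V+\jap x|V'|\lesssim\jap x^{-3}$. Also
$0<a<1$ and $a'=-(p-1)ar'/r$, where $r'=1-2M/r$. For $x\le0$ the functions
$r'$, $V'$, $1-a$, $a'$ are $O(e^{x/2M})$. For $x\ge0$ we have
$a\approx\jap x^{1-p}$ and $|a'|\lesssim\jap x^{-p}$. Writing
$r=2M+2M\zeta/3$, we find that for $x\le0$
\begin{equation}\label{geom}
2|x|r'/r\le\tfrac29\zeta(1-\zeta)-\tfrac23\zeta\log\zeta\le\tfrac12 .
\end{equation}
We will use Hardy's inequality in the following form: if $W\ge0$ is continuous
and $W\not\equiv0$, then
\begin{equation}\label{hardy0}
\int\jap x^{-2}|\phi|^2dx\le C_W\int\big(|\phi'|^2+W|\phi|^2\big)dx .
\end{equation}

Define $v(s,y)$, for $0<s\le1$, by
$\psi(t,x)=t^{-1/2}e^{ix^2/4t}\,\bar v(1/t,x/t)$, and set
\[
\gamma=\frac{p+1}2,\qquad\nu=3-\gamma,\qquad\nu_+=\max(\nu,0).
\]
In expressions involving $v$, the letter $x$ always stands for $y/s$, and
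integrals are taken in $y$ unless indicated otherwise. Then $\|v(s)\|$ is
constant and
\begin{equation}\label{veq}
iv_s=-v_{yy}+s^{-2}V(x)v+s^{-\nu}a(x)|v|^{p-1}v .
\end{equation}
Let $\rho=|v|^2$, $j=2\,\mathrm{Im}\,\bar vv_y$,
$\Pi(\rho)=\frac{\gamma-1}\gamma\rho^\gamma$, and
\[
k(s)=\int|v_y|^2+s^{-2}V\rho,\qquad P(s)=\frac1\gamma\int a\rho^\gamma .
\]
By \eqref{hardy0},
\begin{equation}\label{hardy}
s^{-2}\int\jap x^{-2}\rho=\int\frac{\rho}{s^2+y^2}\lesssim k .
\end{equation}
The energy identity for \eqref{veq} is
\begin{equation}\label{energy}
s\frac d{ds}(k+s^{-\nu}P)=-\nu s^{-\nu}P-\cB,\qquad
\cB=s^{-2}\!\int(2V+xV')\rho+\frac{s^{-\nu}}\gamma\!\int xa'\rho^\gamma .
\end{equation}
For real $f\in C_sH^2_y\cap C^1_sL^2_y$ with compact support in $y$, the
momentum identity is
\begin{equation}\label{mom}
\frac d{ds}\int fj=\int f_sj+f_y\big(4|v_y|^2+2s^{-\nu}a\Pi(\rho)\big)
+f_{yy}\rho_y+fF,
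\end{equation}
where $F=-2s^{-3}V'\rho-\frac2\gamma s^{-\nu-1}a'\rho^\gamma$. Finally
$\rho_s+j_y=0$, so that for every real Lipschitz function $\omega(y)$
\begin{equation}\label{mass}
\Big|\frac d{ds}\|\omega v\|\Big|\le2\|\omega_y\|_\infty\sqrt k .
\end{equation}
A dot will denote $d/ds$.

\section{The dilation identity}\label{dil}

We begin with a weak decay estimate which holds for every $p>1$. As in
\cite{LS}, it reflects the fact that both interactions are repulsive with respect
to $x=0$. Let $\cE=s^2(k+s^{-\nu}P)$.

\begin{proposition}\label{dilprop}
For $0<s\le1$ we have $\cE(s)\le s^\eta\cE(1)$ and
\begin{equation}\label{small}
s^{-\nu}\rho^{\gamma-1}\lesssim s^{\eta-2},\qquad
s^{-\nu}\int\jap x^{-2}\rho^\gamma\lesssim s^\eta k .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{energy},
\[
s^{-1}\dot\cE=\int2|v_y|^2-s^{-2}xV'\rho+s^{-\nu}(1+2xr'/r)\,a\Pi(\rho).
\]
Using \eqref{geom}, and \eqref{hardy0} with $W=-xV'$, we get
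$s\dot\cE\ge\eta\cE$. This proves the first claim. Since
$s^2\|v\|_\infty^4\lesssim s^2k\le\cE$ and
$s^{2-\nu}\rho^{\gamma-1}=(s\rho)^{\gamma-1}$, the first bound in \eqref{small}
holds with a smaller $\eta$. The second then follows from \eqref{hardy}.
\end{proof}

\section{Local decay}\label{dec}

We next show that the local energy
\[
e(s)=\int\jap x^{-2}|v_y|^2+s^{-2}\jap x^{-4}\rho
\]
is on average smaller than $k$ by a power of $s$.

\begin{proposition}\label{locprop}
Let $0<S\le R_\pm\le1$, $J_-=[-2R_-,0]$ and $J_+=[0,2R_+]$. Then, with suprema
over $[S/2,S]$,
\begin{equation}\label{loc1}
\int_{S/2}^Se\,ds\lesssim\sum_\pm\sup\Big\{S\Big(k\int_{J_\pm}\rho\Big)^{1/2}
+\frac{S^2}{R_\pm}\Big(k+S^{-\nu}\int_{J_\pm}a\rho^\gamma\Big)\Big\}.
\end{equation}
In particular,
\begin{equation}\label{loc2}
\int_{S/2}^Se\,ds\lesssim S^{1+\eta}\sup k .
\end{equation}
For the linear equation ($a=0$), \eqref{loc2} holds with a constant independent
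of the solution.
\end{proposition}

\begin{proof}
We first show that, for large $R_0$, the function $g(x)=R_0\arctan(x/R_0)$
satisfies
\begin{gather}
g'+2gr'/r\ge0,\label{g1}\\
\int\big(4g'|\phi'|^2-(g'''+2gV')|\phi|^2\big)dx\gtrsim
\int\big(\jap x^{-2}|\phi'|^2+\jap x^{-4}|\phi|^2\big)dx .\label{g2}
\end{gather}
Inequality \eqref{g1} is clear for $x\ge0$. For $x<0$, \eqref{geom} and the
decay of $r'$ give $2|g|r'/(rg')\le\frac12+CR_0^{-2}$.

For \eqref{g2}, take first $R_0=1$ and let $\phi_1=\phi-\phi(0)$. Expanding
$\int g'|\phi_1'-\phi_1/x|^2dx\ge0$, we obtain
\begin{equation}\label{g3}
\int\jap x^{-2}|\phi'|^2dx\ge2\int\jap x^{-4}|\phi_1|^2dx .
\end{equation}
Since $|g'''|\le6\jap x^{-4}$, this gives
$\int g'''|\phi|^2dx\le\frac72\int g'|\phi'|^2dx+C|\phi(0)|^2$. By scaling, the
same holds for general $R_0$ with $C/R_0$ in place of $C$. Now $gV'\le0$, and
\[
|\phi(0)|^2\le C\int_{-1}^1\big(g'|\phi'|^2-gV'|\phi|^2\big)dx
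\]
uniformly in $R_0\ge1$. So for large $R_0$ the left side of \eqref{g2} controls
$\int g'|\phi'|^2dx+|\phi(0)|^2$, and \eqref{g2} follows from \eqref{g3}.

Apply \eqref{mom} to $f=g(y/s)\omega(y)$, where $0\le\omega\le1$ is a standard
cutoff which equals $1$ on $[-R_-,R_+]$ and is supported in $J_-\cup J_+$. Since
$|f_s|\lesssim(s\jap x)^{-1}$, we have $\int|f_sj|\lesssim k$ by \eqref{hardy}. If
$\omega$ were identically $1$, the other quadratic terms would be $\gtrsim e/s$
by \eqref{g2}. The difference $f-g$ vanishes on $[-R_-,R_+]$. Outside this
interval $|\partial_y^n(f-g)|\lesssim|y|^{-n}$ and $s^{-3}|V'|\lesssim|y|^{-3}$,
so the difference contributes $O(k/R_-+k/R_+)$. The nonlinear terms add up to
\[
2s^{-\nu}\int a\Pi(\rho)\big[s^{-1}\omega\,(g'+2gr'/r)+\omega_yg\big]
\ge-C\sum_\pm\frac{s^{-\nu}}{R_\pm}\int_{J_\pm}a\rho^\gamma .
\]
We integrate in $s$ and use $|j|\le2|v||v_y|$ in the boundary terms. This gives
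\eqref{loc1}.

For \eqref{loc2}, take $R_\pm=S^{1-\eta/2}$, with $\eta\le1$ as in \eqref{small}.
Then $\int_{J_\pm}\rho\lesssim R_\pm^2k$ and
$S^{-\nu}\int_{J_\pm}\rho^\gamma\lesssim k$, so the right side of \eqref{loc1} is
$\lesssim S^{1+\eta/2}\sup k$. When $a=0$, \eqref{small} is not needed.
\end{proof}

\section{Pseudoconformal estimates}\label{conf}

We can now recover the pseudoconformal bounds of the flat equation without loss.
Let
\[
K=s^\nu k,\qquad E=K+P .
\]

\begin{proposition}\label{confprop}
(i) For $p>1$ we have $k+s^{-\nu}P\lesssim s^{-\nu_+}$.

(ii) For $p\ge3$ and $S\le1$ we have
$\int_{S/2}^S|s\dot E-\nu K|\,ds/s\lesssim S^\eta\sup_{[S/2,S]}K$.

(iii) For the linear equation, $k(s)\approx k(1)$, with constants independent of
the solution.
\end{proposition}

\begin{proof}
The function $xa'$ is negative for $x>0$ and decays exponentially for $x<0$.
Hence \eqref{small} and \eqref{hardy} give
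\[
\cB\le Cs^{-2}\int\jap x^{-3}\rho\le C\sqrt{ek}.
\]
If $p\ge3$, then $|xa'|\lesssim\jap x^{-2}$, so that
$|\cB|\lesssim\sqrt{ek}+s^\eta k$. By \eqref{loc2},
\[
\int_{S/2}^S\sqrt{ek}\,\frac{ds}s\lesssim S^{\eta/2}\sup_{[S/2,S]}k .
\]
Since $s\dot E=\nu K-s^\nu\cB$ by \eqref{energy}, this proves (ii).

The function $E_+=s^{\nu_+}(k+s^{-\nu}P)$ satisfies
$s\dot E_+\ge-s^{\nu_+}\cB$. Thus
$\sup_{[S/2,S]}E_+\le(1+CS^{\eta/2})E_+(S)$ for small $S$. The product of these
factors over dyadic $S$ converges, which proves (i).

In the linear case $|s\dot k|\lesssim\sqrt{ek}\lesssim k$. The first inequality
gives $k(s)=(1+O(S^{\eta/2}))k(S)$ for $s\in[S/2,S]$ and small $S$. The second
handles the remaining $s$, and (iii) follows.
\end{proof}

The next proposition identifies the critical growth rate of $k$. Put
\[
\kappa_c=\frac32-\frac1{\gamma-1}.
\]

\begin{proposition}\label{amp}
If $p>3$ and $k\lesssim s^{-\kappa}$ for some $\kappa<\kappa_c$, then
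$\int_1^\infty\|\psi_t\|_\infty^{p-1}dt<\infty$.
\end{proposition}

\begin{proof}
As $\kappa_c>1/2$, we may assume $\kappa>1/2$. Given $y_0$ and $S$, choose
$\omega$ supported in $|y-y_0|\le\sqrt S$ with $\|\omega\|=1$ and
$|\omega_y|\lesssim S^{-3/4}$. Then $\|\omega v\|$ differs from $|v(s,y_0)|$ by
at most $S^{1/4}\sqrt k$. By \eqref{mass}, the oscillation of $|v(s,y_0)|$ over
$[S/2,S]$ is therefore $\lesssim S^{1/4-\kappa/2}$. Summing over dyadic $S$, we
get $\|v(s)\|_\infty\lesssim s^{1/4-\kappa/2}$. Hence
\[
\int_1^\infty\|\psi_t\|_\infty^{p-1}dt=\int_0^1s^{-\nu}\|v\|_\infty^{p-1}ds
\lesssim\int_0^1s^{(\gamma-1)(\kappa_c-\kappa)}\frac{ds}s<\infty .\qedhere
\]
\end{proof}

Let $\alpha_0=\nu-\kappa_c=\frac32-\gamma+\frac1{\gamma-1}$. Solving two quadratic
inequalities, we find that
\begin{equation}\label{ranges}
\alpha_0<0\iff p>p_S,\qquad\alpha_0<\nu/3\iff p>p_* .
\end{equation}
So Proposition \ref{confprop}(i) supplies the hypothesis of Proposition \ref{amp}
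exactly when $p>p_S$. To reach $p_*$ we must gain a factor of almost $s^{\nu/3}$.

\section{A virial inequality in the mass coordinate}\label{vir}

In this section and the next, $p_*<p\le p_S$. Then $2.1<\gamma<7/3$ and
$0\le\alpha_0<3/10$. We assume here that
\begin{equation}\label{hyp}
k\lesssim s^{-\kappa},\qquad\kappa=\kappa_c+\alpha,\quad0\le\alpha\le\alpha_0 .
\end{equation}
Fix $\Lambda\ge2$. Let $0<S\le1$ and
\[
I=[S/\Lambda,S],\qquad\Delta=S^{\nu-\kappa+\eta}.
\]
Two auxiliary parameters $L\ge3$ and $\varepsilon>0$ will be chosen depending on
$S$ and $\Lambda$: first $L$ large, then $\varepsilon$ small. Implicit constants
may depend on $\Lambda$, but not on $S$, $L$ or $\varepsilon$.

Choose a smooth $\chi(y)$ with $0\le\chi\le1$ which is positive exactly on
$(-L,0)$, equals $1$ on $[-L+S,-S]$, and satisfies
$|\partial_y^n\chi|\lesssim S^{-n}$ and $\chi_y^2\lesssim S^{-2}\chi$. Put
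\[
\Phi(y)=\int_0^y\chi,\qquad A=\Phi(-L),\qquad\varrho=\rho+\varepsilon,\qquad
m(s,y)=\varepsilon y+\int_{-\infty}^y\rho .
\]
Then $m_y=\varrho$ and $m_s=-j$. Let $m_-=\min_Im(s,-L)$, $m_+=\max_Im(s,0)$ and
$J=[m_-,m_+]$. Define $Y(s,\cdot)$ on $J$ by
\[
Y(s,m(s,y))=\Phi(y).
\]
This is a $C^1$ function with $Y_m=\chi/\varrho\ge0$, equal to $A$ at $m_-$ and to
$0$ at $m_+$. Call $Z\in C^1(J)$ admissible if $Z_m>0$ and $Z$ has these same
boundary values. Given a smooth convex function $\tau(s)\approx S^{\gamma-1}$ on
$I$, let
\begin{equation}\label{U}
U(s)=\min_Z\Big\{\cP(Z)+\frac1{2\tau}\int_J(Y-Z)^2dm\Big\},\qquad
\cP(Z)=\frac1\gamma\int_JZ_m^{1-\gamma}dm,
\end{equation}
the minimum being over admissible $Z$. We will see that there is a unique
minimizer. For this minimizer we write
\[
\sigma=1/Z_m,\qquad D=Y-Z,\qquad d=\Big(\frac1{2\tau}\int_JD^2dm\Big)^{1/2}.
\]

\begin{proposition}\label{virprop}
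For suitable $L$ and $\varepsilon$, which do not depend on $\tau$, the function
$U$ is $C^1$ on $I$, and $X=E-U$ satisfies
\begin{gather}
X\ge K+d^2-C\Delta,\label{coer}\\
\big|\dot U+\dot\tau d^2/\tau\big|\le2d\sqrt{2k/\tau},\label{first}\\
s^\nu(\tau\ddot U+2\dot\tau\dot U)\le6K-2X+\cR .\label{second}
\end{gather}
The last inequality holds in the sense of distributions, with a continuous
$\cR\ge0$ such that $\int_I\cR\,ds/s\lesssim\Delta$.
\end{proposition}

The Euler--Lagrange equation of \eqref{U} is $\tau\Pi(\sigma)_m=D$. The following
consequence of this equation will control the dispersive term.

\begin{proposition}\label{pointwise}
Let $2\le\gamma\le7/3$ and $\tau>0$. Let $\sigma\in C^2$ and $\theta\in H^1_{\rm
loc}$ be positive functions of $m$ on an interval, such that $D=\tau\Pi(\sigma)_m$
satisfies $D_m=(\theta^{-1}-1)/\sigma$. Put $b_1=\sigma_m/\sigma$ and
$b_2=\theta_m/\theta$. Then there is a locally Lipschitz function $N$, with
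$|N|\le\tau^{-1/(\gamma-1)}|D|^{(3-\gamma)/(\gamma-1)}$, such that almost
everywhere
\begin{equation}\label{pw}
\sigma^2\theta^3(b_1+b_2)(b_1+2b_2)-\big(\sigma^2\theta^3b_1-N\big)_m
\ge\tfrac15\sigma^2\theta^3(b_1^2+b_2^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau_1=(\gamma-1)\tau$, $B=(\tau_1\sigma^{\gamma+1})^{-1/2}$, and
\[
N=\sigma^2\max\big(-B,\min(b_1,B)\big).
\]
Since $\sigma^2b_1=\sigma^{2-\gamma}D/\tau_1$, the quantity $|N|$ is the smaller
of $\sigma^{2-\gamma}|D|/\tau_1$ and $\sigma^{(3-\gamma)/2}\tau_1^{-1/2}$. The
first is nonincreasing in $\sigma$, the second is increasing, and they agree
when $\sigma^{\gamma-1}=D^2/\tau_1$. This gives the bound on $N$.

The equation for $D_m$ gives
\[
(\sigma^2b_1)_m=\sigma^2T,\qquad T=(2-\gamma)b_1^2+(\theta^{-1}-1)B^2 .
\]
Thus the left side of \eqref{pw} equals $\sigma^2(2\theta^3b_2^2+\Psi)$, where
$\Psi=\theta^3(b_1^2-T)+\sigma^{-2}N_m$.

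Almost everywhere on the set $|b_1|\le B$ we have $N_m=\sigma^2T$. As
$(1-\theta^3)(\theta^{-1}-1)\ge0$, it follows that
\[
\Psi=\theta^3b_1^2+(1-\theta^3)T\ge
b_1^2\big[\theta^3+(1-\theta^3)(\theta^{-1}+1-\gamma)\big].
\]
The product in the bracket is nonnegative unless $3/4<\theta<1$, and in that case
it is at least $-\frac13\ge-\frac{64}{81}\theta^3$. So $\Psi\ge\theta^3b_1^2/5$.

On the set $|b_1|>B$ we have $N_m=\frac{3-\gamma}2\sigma^2B|b_1|$. Therefore
\[
\Psi=(\gamma-1)\theta^3b_1^2-\theta^2(1-\theta)B^2+\tfrac{3-\gamma}2B|b_1|
\ge\theta^3b_1^2,
\]
because $\theta^2(1-\theta)\le\frac4{27}<\frac{3-\gamma}2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{virprop}]
The set $\{v(s):s\in I\}$ is compact in $H^1$. So the $H^1$ norm of $v$ on
$y<-L+1$ tends to zero as $L\to\infty$, uniformly on $I$. We call an error
\emph{negligible} if, for this reason or because $\varepsilon$ is small, it can be
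made as small as we wish. Let $\Gamma=[-L,-L+S]\cup[-S,0]$.

\medskip\noindent\emph{Step 1: the mass near the endpoints.}
Put
\[
\beta=\tfrac35\alpha+\tfrac3{25},\qquad\mu=S^{\frac1{\gamma-1}-\beta},\qquad
\ell=(S\mu)^{\frac{\gamma-1}{\gamma+1}} .
\]
Then $\max\big(\alpha,\frac25(\alpha+\alpha_0),\frac3{25}\big)\le\beta\le\frac3{10}$.
If $\eta\le1/150$, we have
\begin{equation}\label{params}
\mu\ge S,\qquad\ell\ge S^{2/3},\qquad S^{\nu-2}\ell\mu\le\Delta .
\end{equation}
Indeed, the second inequality amounts to $\gamma-2\le3(\gamma-1)\beta$. For the
third, $S^{\kappa-2}\ell\mu$ is $S$ raised to the power
\[
\frac{\gamma-1}{2(\gamma+1)}-\frac{2\gamma\beta}{\gamma+1}+\alpha
=\frac{13\gamma/50-1/2+\alpha(1-\gamma/5)}{\gamma+1}\ge\frac1{150}.
\]

We claim that
\begin{equation}\label{emu}
\int_Ie\,ds\lesssim\mu .
\end{equation}
It suffices to treat $[S/2,S]$. We use \eqref{loc1} with $R_+=S^{1/2}$ and
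$R_-=S^{\gamma-1}/\mu=S^{1/2-\alpha_0+\beta}$. By \eqref{hardy} and \eqref{small},
the terms with the sign $+$ are $\lesssim S^{3/2-\kappa}\le\mu$. By Proposition
\ref{confprop}(i) and H\"older's inequality, those with the sign $-$ are at most a
constant times
\[
S^{1-\kappa/2}R_-^{\frac{\gamma-1}{2\gamma}}+\frac{S^{2-\nu}}{R_-}
=\mu S^{\frac{3\gamma-1}{2\gamma}\beta-\frac{\alpha+\alpha_0}2}+\mu\le2\mu .
\]
This proves \eqref{emu}.

Let $\omega$ equal $1$ for $y\le-S$ and $0$ for $y\ge0$, and be linear in between.
Then $|\frac d{ds}\int\omega\rho|\lesssim e$. By \eqref{hardy} we also have
$\int_y^0\rho\lesssim S^2\jap x^2k\lesssim\mu\jap x^2$ for $y\le0$. Hence $m(s,0)$
varies by $O(\mu)$ on $I$. For large $L$ and small $\varepsilon$ we conclude that
$|J|\lesssim1$ and
\begin{equation}\label{ends}
m_+-m(s,y)\lesssim\mu\jap x^2\quad(-L\le y\le0),\qquad m(s,-L+S)-m_-\le\mu .
\end{equation}

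\medskip\noindent\emph{Step 2: the minimizer.}
Consider the Neumann problem
\[
\tau W_{mm}=Y_m-1/\Pi^{-1}(W),\qquad W_m(m_\pm)=0 .
\]
A small positive constant is a subsolution. A Neumann solution of
$\tau W_{mm}=Y_m-|A|/|J|$, increased by a large constant, is a supersolution.
There is therefore a positive solution $W\in C^2(J)$ between them. The function
$Z=Y-\tau W_m$ has $Z_m=1/\Pi^{-1}(W)$. It is admissible, belongs to $C^3(J)$, and
satisfies $\tau\Pi(\sigma)_m=D$. By strict convexity it is the unique minimizer.
For fixed $S,L,\varepsilon$, these minimizers are bounded in $C^3(J)$ as $s$ ranges
over $I$.

We regard functions of $m$ also as functions of $y\in[-L,0]$, and put
$\vartheta=\partial_yZ=\varrho/\sigma$. We claim that
\begin{equation}\label{bounds}
\sigma\lesssim\tau^{-\frac1{\gamma+1}},\qquad|D|\lesssim\ell\jap x\ \text{ on }[-L,0],
\qquad\sup_\Gamma|D|+\int_\Gamma\vartheta\lesssim\ell .
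\end{equation}
To see this, view $h=\tau\sigma^{\gamma-1}$ as a function of $z=Z(m)\in[A,0]$. Then
\[
dm=\sigma\,dz,\qquad h_z=Y-z,\qquad h_{zz}\ge-1,
\]
and $h_z$ vanishes at both endpoints. Since $|A|\ge1$, we get $h\ge\frac12\max h$ on
an interval of length $\min(\frac12,\sqrt{\max h})$. Together with
$\int\sigma\,dz=|J|\lesssim1$, this gives the first bound.

Next fix $y\in[-L,0]$, let $l=|Z(m(s,y))|$, and suppose that $l>8|y|$. For
$z\in[-l,-l/4]$ we have $Y\ge y$, so $h_z\ge l/8$. Thus $h\ge l^2/16$ on
$[-l/2,-l/4]$, and by \eqref{ends}
\[
l\,(l^2/\tau)^{\frac1{\gamma-1}}\lesssim m_+-m(s,y)\lesssim\mu\jap x^2 .
\]
In all cases, then, $l\lesssim\ell\jap x$. This proves the second bound, and the
part of the third which concerns $[-S,0]$. The same argument at the left endpoint
gives $Z(m(s,-L+S))-A\lesssim\ell$, which completes the proof of \eqref{bounds}.

\medskip\noindent\emph{Step 3: proof of \eqref{coer}.}
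Integrating $2d^2=\int_JD\,\Pi(\sigma)_m\,dm$ by parts, we find
\[
\cP(Z)+2d^2=\int_J\sigma^{\gamma-1}dm-\int\chi\Pi(\sigma)\,dy .
\]
On $[-L+S,-S]$ we use Young's inequality
$\varrho\sigma^{\gamma-1}-\Pi(\sigma)\le\varrho^\gamma/\gamma$. The rest of $J$ has
measure $O(\mu)$. By \eqref{bounds} and \eqref{params}, it contributes at most
$C\mu\tau^{-(\gamma-1)/(\gamma+1)}\lesssim S^{\nu-2}\ell\mu\le\Delta$. Replacing
$\varrho$ by $\rho$ makes a negligible error, and
$\int_{y<0}(1-a)\rho^\gamma\lesssim\Delta$ by \eqref{small}. Hence
$U+d^2=\cP(Z)+2d^2\le P+C\Delta$, which is \eqref{coer}.

\medskip\noindent\emph{Step 4: the virial computation.}
Freeze the minimizer $Z$ belonging to a time $s_0\in I$, and let
\[
q(s)=\frac12\int_J(Y-Z)^2dm
=\frac12\int_JZ^2dm-\int\chi(y)\int_{m_-}^{m(s,y)}\big(\Phi(y)-Z(m')\big)\,dm'\,dy .
\]
Then $\dot q=\int fj$, where $f=\chi D=\chi\,(\Phi-Z(m))$. This function has the
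regularity required in \eqref{mom}, so $q\in C^2(I)$. We have
\[
f_s=\chi\vartheta j/\varrho,\quad f_y=\chi^2-\chi\vartheta+\chi_yD,\quad
f_{yy}=\chi_{yy}D+3\chi\chi_y-2\chi_y\vartheta-\chi\vartheta_y .
\]
Using $4|v_y|^2\ge(j^2+\rho_y^2)/\varrho$ and $\chi^2\le\chi\le1$, we obtain
\begin{equation}\label{qdd}
\ddot q\le4k+2s^{-\nu}\int\chi(1-\vartheta)a\Pi(\rho)-Q+Q_1,
\end{equation}
where
\begin{align*}
Q&=\int\chi\vartheta\rho_y^2/\varrho+(2\chi_y\vartheta+\chi\vartheta_y)\rho_y,\\
Q_1&=\int\chi_yD\big(4|v_y|^2+2s^{-\nu}a\Pi(\rho)\big)
+(\chi_{yy}D+3\chi\chi_y)\rho_y+\chi DF .
\end{align*}
We estimate these terms at $s=s_0$, omitting negligible errors.

By \eqref{small} we have $s^{-\nu}\Pi(\rho)\lesssim s^{-2}\rho$, and
$|F|\lesssim s^{-3}\jap x^{-5}\rho$ for $y\le0$. So \eqref{bounds} gives
$|Q_1|\lesssim\ell e/S$.

By convexity $(\gamma-1)(1-\vartheta)\le\vartheta^{1-\gamma}-1$, and
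$\rho^\gamma\vartheta^{1-\gamma}\le\varrho\sigma^{\gamma-1}$. Hence
\[
\int\chi(1-\vartheta)a\Pi(\rho)\le\cP(Z)-P+\frac1\gamma\int(1-\chi)a\rho^\gamma
\le\cP(Z)-P+C\Delta .
\]
Here we used \eqref{small} and the bound $a\lesssim\jap x^{-2}$ for $y\ge-S$.

It remains to bound $Q$ from below. Where $\chi>0$, put $\theta=\vartheta/\chi$.
Then $Y_m=1/(\theta\sigma)$, so Proposition \ref{pointwise} applies. Let
$b_3=\chi_m/\chi$. Since $\varrho=\chi\theta\sigma$ and
$\partial_y=\varrho\,\partial_m$, we have
\[
Q=\int\chi^4\sigma^2\theta^3(b_1+b_2+b_3)(b_1+2b_2+4b_3)\,dm .
\]
Multiply \eqref{pw} by $\chi^4$ and integrate by parts. There are no boundary
terms, because $\chi^4\theta^3=\chi\vartheta^3$ and $\chi^4N$ vanish at the
endpoints. We get
\[
Q\ge\int\chi^4\sigma^2\theta^3\Big(\tfrac15(b_1^2+b_2^2)+b_1b_3+6b_2b_3+4b_3^2\Big)dm
+\int(\chi^4)_mN\,dm .
\]
The quadratic form is at least $-Cb_3^2$. Therefore
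\[
-Q\le C\int_\Gamma\vartheta\varrho\,\frac{\chi_y^2}\chi\,dy+C\sup_\Gamma|N| .
\]
Since $\rho\lesssim Se$ on $[-S,0]$, the first term is $\lesssim\ell e/S$ by
\eqref{bounds}. The second is
$\lesssim S^{-1}\ell^{(3-\gamma)/(\gamma-1)}=\mu/\ell^2\le\ell\mu/S^2$ by
\eqref{params}.

Inserting these estimates in \eqref{qdd}, we find that at $s=s_0$
\begin{equation}\label{qfinal}
s^\nu\ddot q\le4K+2\cP(Z)-2P+\cR,\qquad\cR=C(S^{\nu-1}\ell e+\Delta).
\end{equation}
By \eqref{emu} and \eqref{params}, $\int_I\cR\,ds/s\lesssim\Delta$.

\medskip\noindent\emph{Step 5: conclusion.}
The function $G=\tau U$ is the minimum of the functions $q+\tau\cP(Z)$ of Step 4,
whose second derivatives are bounded uniformly in $s_0$. Thus $G$ is semiconcave.
By uniqueness and compactness the minimizer depends continuously on $s$. So $G$ is
$C^1$, with $\dot G=\dot q+\dot\tau\cP(Z)$ at $s_0$. This means that
$\dot U=(\dot q-\dot\tau d^2)/\tau$. By the Cauchy--Schwarz inequality
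$|\dot q|\le2d\sqrt{2\tau k}$, and \eqref{first} follows.

At almost every $s_0$ the function $G$ is twice differentiable, and there
$\ddot G\le\ddot q+\ddot\tau\cP(Z)$. The singular part of $\ddot G$ is nonpositive.
Since $\ddot\tau\ge0$ and $\cP(Z)\le U$, \eqref{qfinal} gives
\[
s^\nu(\ddot G-\ddot\tau U)\le4K+2U-2P+\cR
\]
in the sense of distributions. This is \eqref{second}.
\end{proof}

\section{An improved pseudoconformal estimate}\label{imp}

We now combine Proposition \ref{virprop} with the energy identity.

\begin{proposition}\label{improved}
If $p_*<p\le p_S$, then $k\lesssim s^{-\kappa}$ for some $\kappa<\kappa_c$.
\end{proposition}

This will follow by iterating the next estimate. Below, $\delta=\nu/3$, and $C_0$
denotes constants which depend only on $p$.

\begin{proposition}\label{step}
Assume \eqref{hyp}. Then for each $\Lambda\ge2$ there is a $C$ such that, for all
$0<S\le1$,
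\[
K(S/\Lambda)\le C_0\Lambda^{-\delta}\sup_{[S/2,S]}K+CS^{\nu-\kappa+\eta}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{improved}, given Proposition \ref{step}]
By \eqref{ranges} we can fix $\delta_1$ with $\alpha_0<\delta_1<\delta$. Fix
$\Lambda$ so that $C_0\Lambda^{\delta_1-\delta}\le1/2$. Suppose that \eqref{hyp}
holds, and let $f=s^{-b}K$, where $b=\min(\delta_1,\nu-\kappa+\eta)$. Then
\[
f(S/\Lambda)\le\tfrac12\sup_{[S/2,S]}f+C,
\]
so $f$ is bounded on $(0,1]$. In other words, $\kappa$ may be replaced by
$\max(\nu-\delta_1,\kappa-\eta)$. We start from $\kappa=\nu$, which is allowed by
Proposition \ref{confprop}(i). Since $\nu-\delta_1<\kappa_c$ and $\eta$ does not
depend on $\kappa$, we reach $\kappa<\kappa_c$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Let $n=2\gamma-3+\delta$ and $\tau_0=2/(n\delta)$. We apply Proposition
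\ref{virprop} with two functions $\tau$ which agree at $s=S/2$.

First take the constant $\tau=\tau_0(S/2)^{\gamma-1}$ and work on $[S/2,S]$. Let
$\bar K=\sup K+C\Delta$ and $\bar X=\sup X+C\Delta$, with $C$ large. By
\eqref{coer} and \eqref{first}, $S|\dot U|\le C_0(\bar K\bar X)^{1/2}$. Together
with Proposition \ref{confprop}(ii), this bounds the oscillation of $X$ by
$C_0(\bar K+(\bar K\bar X)^{1/2})$. Multiplying \eqref{second} by $s^{-\nu}$ and
integrating, we obtain the same upper bound for $\inf X$. Hence
$\bar X\le C_0\bar K$, and in particular
\begin{equation}\label{start}
X(S/2)\le C_0\sup_{[S/2,S]}K+C\Delta .
\end{equation}

Now take $\tau=\tau_0s^{\gamma-1}$. The value of $X(S/2)$ is unchanged, and
\eqref{second} becomes
\[
\frac1n\big(s^2\ddot U+2(\gamma-1)s\dot U\big)\le\nu K-\delta X+\frac\delta2\cR .
\]
Define $\cL=X-s\dot U/n$. By the choice of $n$,
\[
s\dot\cL=s\dot E-s\dot U-\frac1n(s^2\ddot U+s\dot U)
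\ge\delta\cL+(s\dot E-\nu K)-\frac\delta2\cR .
\]
We multiply by $s^{-\delta-1}$, integrate over $[S/\Lambda,S/2]$, and use
Proposition \ref{confprop}(ii). This gives
\begin{equation}\label{mono}
\cL(S/\Lambda)\le(2/\Lambda)^\delta\cL(S/2)+C\Delta .
\end{equation}
Since $\delta/n\le1/4$, inequality \eqref{first} shows that
\[
\frac1n\big|s\dot U+(\gamma-1)d^2\big|\le2d\sqrt{\delta K/n}\le\tfrac12(K+d^2).
\]
By \eqref{coer}, it follows that $\frac12K-C\Delta\le\cL\le C_0X+C\Delta$. The
proposition now follows from \eqref{start} and \eqref{mono}.
\end{proof}

\section{Scattering theory}\label{scat}

We can now prove our main theorem. By time reversal, it also holds for
$t\to-\infty$.

\begin{theorem}\label{main}
Let $\psi_t$ denote the solution of \eqref{eq} with initial value $\psi_0$.

(i) (Existence of wave operators) Let $p>3$. For every $\psi_+\in\cX$ there is a
unique $\psi_0=\Omega_+\psi_+\in\cX$ such that
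\[
\|e^{it\tH}\psi_t-\psi_+\|_\cX\to0\quad\text{as }t\to\infty .
\]
The map $\Omega_+$ is a homeomorphism of $\cX$ onto an open subset of $\cX$.

(ii) (Asymptotic completeness) Let $p>3$. For every $\psi_0\in\cX$ there is a
$\psi_+\in H^1$ such that
\[
\|\psi_t-e^{-it\tH}\psi_+\|_{H^1}\to0\quad\text{as }t\to\infty .
\]

(iii) (Completeness in $\cX$) Let $p>(3+\sqrt{97})/4$. Then $\Omega_+$ maps $\cX$
onto $\cX$. For every $\psi_0\in\cX$ there is a $C$ such that, for $t\ge1$,
\[
\|\psi_t\|_\infty\le Ct^{-1/2},\qquad
\|e^{it\tH}\psi_t-\psi_+\|_\cX\le Ct^{-(p-3)/2}.
\]

(iv) (Sharpness of the condition $p>3$) For $1<p\le3$ the existence statements in
(i) and (ii) are both false, even if convergence is only required in $L^2$.
\end{theorem}

\begin{proof}
\emph{Part (i).} For $t\ge1$ let
\[
\|\phi\|_{(t)}^2=\|\phi\|_{H^1}^2+\|(x/2+it\partial_x)\phi\|^2+t^2\jap{\phi,V\phi}.
\]
For $\phi=\psi_t$ the last two terms add up to $k(1/t)$. Hence Proposition
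\ref{confprop}(iii) and conservation of the linear energy give
$\|e^{-it\tH}\phi\|_{(t)}\approx\|\phi\|_\cX$, uniformly in $\phi$ and $t\ge1$. Since
$x/2+it\partial_x=e^{ix^2/4t}\,it\partial_x\,e^{-ix^2/4t}$, we also have
\begin{equation}\label{disp}
\|\phi\|_\infty\le t^{-1/2}\|\phi\|_{(t)} .
\end{equation}
Multiplication by $a$ is bounded in these norms uniformly in $t$, because
$t\|a'\phi\|\le C\|\phi\|_{(t)}$ by \eqref{hardy0}.

The function $f(t)=e^{it\tH}\psi_t$ solves $i\,df/dt=\cF_t(f)$, where
\[
\cF_t(f)=e^{it\tH}\big(a|e^{-it\tH}f|^{p-1}e^{-it\tH}f\big).
\]
By the chain rule and the preceding remarks,
\begin{equation}\label{tame}
\|\cF_t(f)\|_\cX\le C\|e^{-it\tH}f\|_\infty^{p-1}\|f\|_\cX,
\end{equation}
and $\cF_t$ is Lipschitz on each ball of $\cX$ with constant $O(t^{-(p-1)/2})$. This
constant is integrable for $p>3$. Given a ball, the contraction principle therefore
solves the equation uniquely on $[T,\infty]$ for large $T$, with $f$ prescribed in
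that ball either at $t=\infty$ or at $t=T$. In both cases the solution is a
Lipschitz function of the prescribed value. The flow from time $0$ to time $T$ is a
homeomorphism of $\cX$, and (i) follows.

\medskip\noindent\emph{Part (iii).} We have $k\lesssim s^{-\kappa}$ for some
$\kappa<\kappa_c$. This follows from Proposition \ref{confprop}(i) if $p>p_S$, and
from Proposition \ref{improved} otherwise. Proposition \ref{amp}, \eqref{tame} and
Gronwall's inequality show that $f(t)$ is bounded in $\cX$. Then \eqref{disp} gives
$\|\psi_t\|_\infty\lesssim t^{-1/2}$, and \eqref{tame} gives
$\|df/dt\|_\cX\lesssim t^{-(p-1)/2}$. This proves (iii).

\medskip\noindent\emph{Part (ii).} We follow \cite{TY} and \cite{BGTV}. Let
$S/2\le s_1\le S$. We use conservation of mass, \eqref{veq}, \eqref{hardy},
H\"older's inequality, and the fact that $a(y/s)\approx a(y/S)$ for
$s\in[S/2,S]$. Together with Proposition \ref{confprop}(i), they give
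\[
\|v(S)-v(s_1)\|^2=2\,\mathrm{Re}\int_{s_1}^S\jap{v(S),v_s(s)}\,ds
\lesssim S\sup_{[S/2,S]}(k+s^{-\nu}P)\lesssim S^{1-\nu_+}.
\]
As $\nu_+<1$, $v(s)$ has a limit $v_0$ in $L^2$ as $s\to0$.

We recall two facts of linear scattering theory \cite{RS}. First, for $\phi\in L^2$
the difference between $e^{it\partial_x^2}\phi$ and
$(2it)^{-1/2}e^{ix^2/4t}\hat\phi(x/2t)$ tends to zero in $L^2$. Second, since
$0\le V\lesssim\jap x^{-3}$, the strong limit $W_+$ of $e^{it\tH}e^{it\partial_x^2}$
exists, is unitary, and intertwines $-\partial_x^2$ with $\tH$. Consequently, for any
$p>1$, the convergence $v(s)\to v_0$ in $L^2$ is equivalent to
$e^{it\tH}\psi_t\to\psi_+$ in $L^2$, where
\begin{equation}\label{link}
\psi_+=W_+\phi_+,\qquad\hat\phi_+(\xi)=(2i)^{1/2}\,\bar v_0(2\xi).
\end{equation}

By Proposition \ref{dilprop},
\begin{equation}\label{sqrtk}
\int_0^1\sqrt k\,ds\le C(M,p)\,\cE(1)^{1/2}.
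\end{equation}
Apply \eqref{mass} with $\omega=(|y|-R)_+$. For $s\le S$ it gives
$\|\omega v(s)\|\le\|\omega v(S)\|+2\int_0^S\sqrt k\,ds$. The right side is small if
we first take $S$ small and then $R$ large. Hence convergence of $v$ in $L^2$ implies
$yv(s)\to yv_0$ in $L^2$, again for any $p>1$.

Now $\|\partial_x\psi_t\|$ differs from $\|yv\|/2$ by at most $s\sqrt k$, and
$\jap{\psi_t,V\psi_t}\le s^2k\to0$. Therefore
\[
\|\tH^{1/2}\psi_t\|\to\tfrac12\|yv_0\|=\|\partial_x\phi_+\|=\|\tH^{1/2}\psi_+\| .
\]
Thus $e^{it\tH}\psi_t\to\psi_+$ in the form domain of $\tH$, which is $H^1$. This
proves (ii).

\medskip\noindent\emph{Part (iv).} We adapt the argument of \cite{Ba}. Suppose that
$\psi_0\in\cX$ and $v(s)\to v_0$ in $L^2$. By Proposition \ref{confprop}(i), $v$ is
bounded in $L^{p+1}(-\infty,0)$, so it converges locally in $L^p$ on this half-line.
For $\varphi\in C_c^\infty(-\infty,0)$, \eqref{veq} then gives
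\[
i\frac d{ds}\jap{\varphi,v}=O(1)+s^{-\nu}\big(\jap{\varphi,|v_0|^{p-1}v_0}+o(1)\big).
\]
Here $\nu\ge1$, while $\jap{\varphi,v}$ is bounded. It follows that $v_0=0$ on
$(-\infty,0)$.

By \eqref{link}, all possible final states thus lie in a proper closed subspace of
$L^2$. Such a subspace cannot contain $\cX$, so (i) fails. Moreover, with
$y_-=\max(-y,0)$ we have $\|y_-v(s)\|\to0$, so \eqref{mass} and \eqref{sqrtk} force
$\|y_-v(1)\|\le2C(M,p)\cE(1)^{1/2}$. This is false when $v(1)$ is a fixed bump
function translated far to the left. Hence (ii) fails as well.
\end{proof}

In terms of the original equation \eqref{nls}, part (iii) says that
$|u(t,r)|\le Cr^{-1}t^{-1/2}$ uniformly up to the horizon. The proof of (iv) shows that
for $p\le3$ a solution with data in $\cX$ can be asymptotically linear only if none of
its mass falls into the black hole.

Finally, we record the corresponding result on the line.

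\begin{theorem}\label{line}
Let $p>(3+\sqrt{97})/4$. Then parts (i) and (iii) of Theorem \ref{main} hold for
equation \eqref{flat}, with $\tH=-\partial_x^2$. In particular, every solution with
data in $\Sigma$ scatters in $\Sigma$ and satisfies $\|\psi_t\|_\infty\le Ct^{-1/2}$.
\end{theorem}

\begin{proof}
Take $V=0$ and $a=1$ above. Then $\cB=0$ and $F=0$. So Proposition \ref{confprop}
follows directly from \eqref{energy}, and Sections \ref{dil} and \ref{dec} are not
needed. In Section \ref{vir} take $\chi$ positive on $(-L,L)$ and equal to $1$ on
$[-L+S,L-S]$, so that $Y$ and $Z$ run from $\Phi(-L)$ to $\Phi(L)$. Both endpoints are
then treated as the left endpoint was, with the same $\mu$ and $\ell$. The terms
which were estimated by $e$, \eqref{hardy} or \eqref{small} are now absent or
negligible, and the second bound in \eqref{bounds} was used only for the term with
$F$. Thus Proposition \ref{virprop} holds with $\cR=C\Delta$. Proposition \ref{amp},
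Section \ref{imp}, and the proofs of parts (i) and (iii) then apply without change.
\end{proof}

\end{document}
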